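\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}{n_{\min}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Non-Gaussian diffusion of self-avoiding walks at all times]
{Brownian non-Gaussian diffusion of self-avoiding walks:
exact crossover and bounds for the lattice dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centre of mass of a nearly critical self-avoiding walk has a
displacement distribution that is non-Gaussian at short times and
Gaussian at long times. We obtain the whole crossover in closed form
for the birth-death model with Rouse mobility, together with its slowly
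decaying corrections in the fugacity. At criticality the kurtosis first
decays as $t^{-(2-\gamma)/2}$, and the tails are compressed exponentials
of index $4/3$. Assuming only the equilibrium scaling of the walks, we
then prove that the underlying lattice dynamics is Brownian, with a
kurtosis that diverges over a diverging time window. Its diffusion
constant, however, exceeds the Rouse prediction by a factor that is
unbounded at the critical point.
\end{abstract}

\maketitle

\section{Introduction}
Tracers in soft and living matter often combine a mean square
displacement linear in time with a probability density function (PDF)
far from Gaussian~\cite{wang2009,wang2012}. Mesoscopic explanations
include diffusing diffusivities~\cite{chubynsky,chechkin}, switching
diffusion~\cite{gueneau} and continuous time random
walks~\cite{barkai}. A polymer exchanging monomers with a reservoir
offers a microscopic one, because the mobility of its centre of mass
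(CM) depends on its fluctuating size~\cite{baldovin}. Nampoothiri
\textit{et al} described the size by a birth-death process and showed
that the effect is amplified at the polymer critical
point~\cite{namp21,namp22}. Marcone \textit{et al} then simulated
self-avoiding walks (SAWs) on the cubic lattice, and recovered both the
predicted initial PDF and the final Gaussian~\cite{marcone}.

Two questions remain. The first concerns intermediate times, for which
Ref.~\cite{marcone} suggests numerical simulation. In mean field the
time-dependent kurtosis is available as a multiple sum~\cite{namp22},
and later work has addressed search problems~\cite{sposini} and
Feynman-Kac equations~\cite{zhou}. To our knowledge the PDF itself has
not been found. The second question concerns the lattice dynamics, for
which the size is not a Markov process and the evidence consists of
simulations at one fugacity.

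Here we answer the first question near criticality,
Eqs.~\eqref{main}, \eqref{pdf} and \eqref{time}. For the second we prove
the bounds \eqref{msd} and \eqref{kurtlat}. They establish Brownian
non-Gaussian diffusion directly on the lattice. They also show that the
agreement with the birth-death model cannot remain exact up to the
critical point.

Section~2 defines the two dynamics. Section~3 states and proves the
results, and Section~4 discusses their consequences and limits.

\section{Theoretical background}
In the grand canonical ensemble a SAW $\omega=(\omega_0,\dots,\omega_n)$
of size $|\omega|=n\ge\nm\geq1$, taken up to translations, has
probability $z^n/Z$. We measure the distance from the critical fugacity
by $\eps=\ln(z_{\rm c}/z)>0$. The standard scaling of the number $c_n$ of
$n$-step SAWs and of their extension is
\begin{equation}
 c_n\asymp z_{\rm c}^{-n}n^{\gamma-1},\qquad
 \langle|\omega_n-\omega_0|^2\rangle_n\asymp
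 \langle|\omega_n-\boldsymbol R_{\rm CM}|^2\rangle_n\asymp n^{2\nu}.
 \label{hyp}
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants,
$\langle\cdot\rangle_n$ is the uniform average at size $n$, and
$\boldsymbol R_{\rm CM}$ is the mean position of the vertices. In $d=3$
Eq.~\eqref{hyp} is accepted but unproved, with
$\gamma\simeq1.156953$~\cite{clisby17} and
$\nu\simeq0.587597$~\cite{clisby16}. We write $N(t)$ for the size,
$X(t)$ for the first component of the CM displacement, and
$\kappa=\Ex[X^4]/\Ex[X^2]^2$ for the kurtosis. The initial state is
always at equilibrium.

The \textit{birth-death model}~\cite{namp21,marcone} has the equilibrium
law $P^\star(n)\propto n^{a}\ee^{-\eps n}$, with $a\equiv\gamma-1$. We
take $0<a<1$, which covers SAWs in $d=2,3$. The size decreases by one at
rate $\mu$ if $n>\nm$, and increases by one at rate
$\lambda(n)=\mu P^\star(n+1)/P^\star(n)$. The CM follows the Rouse law
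$\dd\boldsymbol R_{\rm CM}=\sqrt{2D_{\rm m}/N}\,\dd\boldsymbol B$, with
$\boldsymbol B$ an independent Wiener process. Hence
\begin{equation}
 \Ex[X^2(t)]=2D_{\rm m}\Ex[N^{-1}]\,t\asymp\eps t .
 \label{rouse}
\end{equation}
We use the rescaled variables
\begin{equation}
 \theta=\mu\eps^2t,\qquad x=X\sqrt{\mu\eps/D_{\rm m}},\qquad
 A_\eps(\theta)=\int_0^\theta\frac{\dd\theta'}{\eps N}.
\end{equation}
Given the history of the size, $x$ is Gaussian with variance $2A_\eps$.
Therefore $\Ex[\ee^{\ii kx}]=\Phi_\eps(k^2,\theta)$, where
\begin{equation}
 \Phi_\eps(p,\theta)=\Ex[\ee^{-pA_\eps(\theta)}],\qquad
 F_\eps(p,s)=\int_0^\infty\dd\theta\,\ee^{-s\theta}\Phi_\eps(p,\theta).
\end{equation}
By isotropy, $F_\eps$ determines the propagator in any dimension.

The \textit{lattice dynamics}~\cite{marcone} has $\nm=4$, and one unit of
time consists of two stages. The first, with kernel $T$, is a
Berretti-Sokal move~\cite{berretti} at a random end. With
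$\mu=1/(1+6z)$, each of the two deletions is proposed with probability
$\mu/2$ and each of the twelve additions with probability $z\mu/2$.
Forbidden proposals are rejected. Since retracing the last step is
forbidden, $T(\omega,\omega)\ge z\mu$.

The second stage, with kernel $K$, consists of $n$ attempted local moves
at fixed size $n$. We only use that the kernel of one attempt is
symmetric and translation invariant, shifts the CM by $O(1/n)$, and does
nothing with probability bounded below. Randomly chosen kink,
end-rotation and crankshaft attempts have these properties. Note that
$X$ includes the shift of the CM caused by adding or deleting a vertex.

\section{Analytical methods}
\subsection{Propagator of the birth-death model}
For $s>0$ define
\begin{equation}
\begin{gathered}
 r=\sqrt{1+4s},\qquad \rho=\frac{r-1}{r+1},\qquad
 q_m=mr+\frac{a(r-1)}2,\\
 b=\frac{p+q_0}{r},\qquad
 \alpha_m=(1-\rho^2)^a\,\frac{\Gamma(a+m)}{\Gamma(a)\,m!}\,\rho^{2m}
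 \qquad(m=0,1,\dots).
\end{gathered}
\end{equation}
The $\alpha_m$ are negative binomial weights, with $\sum_m\alpha_m=1$
and $\sum_m\alpha_mq_m=as$. Our first result is that, for fixed $p,s>0$
and $\eps\to0$,
\begin{equation}
\begin{gathered}
 F_\eps(p,s)=F(p,s)
 -\frac{p\,\delta\,u_*(0)^2}{\Gamma(\gamma)\,[1+p\,\delta\,g(0)]}
 +O(\eps),\\
 F(p,s)=\frac1{as^2}\sum_{m\ge0}\frac{\alpha_mq_m^2}{p+q_m}.
\end{gathered}
\label{main}
\end{equation}
Here $\delta=\eps^a\zeta(1-a,\nm)$, with $\zeta$ the Hurwitz function, and
\begin{equation}
\begin{gathered}
 u_*(0)=\frac1s-\frac{p(1+\rho)^a}{sr}
 \int_0^1\frac{\xi^{b-1}\,\dd\xi}{(1+\rho\xi)^a},\\
 g(0)=\frac{r^{a-1}\,\Gamma(b)\,\Gamma(1-a)}{\Gamma(a)\,\Gamma(b+1-a)}.
\end{gathered}
\label{ug}
\end{equation}
To prove it we write a difference equation for $F_\eps$, solve its
continuum version, and compare the two solutions.

\paragraph{Difference equation.}
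Put $y_n=\eps n$, $w(y)=y^a\ee^{-y}$ and $w_n=w(y_n)$. Let $v_n$ be
defined like $F_\eps$, but with $N(0)=n$. Then
$F_\eps=\sum w_nv_n/\sum w_n$, and the Feynman-Kac equation reads
\begin{equation}
 J_{n+1}[v]-J_n[v]=\eps w_n\,[(s+p/y_n)v_n-1],
 \label{disc}
\end{equation}
where $J_n[v]=w_n(v_n-v_{n-1})/\eps$ for $n>\nm$ and $J_{\nm}=0$.

Clearly $0\le v_n\le1/s$. Also, $v_n$ increases with $n$, since two
birth-death paths can be coupled so that they never cross. Summing
Eq.~\eqref{disc} gives $J_n[v]=O(y_n^a)$ for $y_n\le1$, that is,
\begin{equation}
 v_n-v_{n-1}=O(\eps)\qquad(y_n\le1).
 \label{lip}
\end{equation}

\paragraph{Continuum solution.}
Consider
\begin{equation}
 (wu')'=w\,[(s+p/y)u-1]\equiv\chi(y),\qquad
 \lim_{y\to0}wu'=p\,\delta\,u(0).
 \label{cont}
\end{equation}
The underlying diffusion is a Bessel process with constant drift, whose
relation to the Coulomb problem is known~\cite{linetsky,fogedby,guarnieri}.
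The Rouse term $p/y$ only changes the Coulomb charge, so the classical
Sturmian expansion~\cite{hostler} applies.

The differential equation is $\mathcal Hu=y$, with
$\mathcal H=-y\partial_y^2-(a-y)\partial_y+sy+p$. By Laguerre's equation,
$\phi_m=\ee^{-(r-1)y/2}L_m^{(a-1)}(ry)$ satisfies
$\mathcal H\phi_m=(p+q_m)\phi_m$. The Laguerre generating function gives
$1=(1+\rho)^a\sum_m(-\rho)^m\phi_m$, with geometric convergence on
compact sets. Thus $\mathcal H\psi=1$ is solved by
\begin{equation}
\begin{split}
 \psi(y)&=(1+\rho)^a\sum_m\frac{(-\rho)^m\phi_m(y)}{p+q_m}\\
 &=\frac{(1+\rho)^a}{r}\int_0^1\frac{\xi^{b-1}\,\dd\xi}{(1+\rho\xi)^a}
 \exp\left[-\frac{(r-1)(1-\xi)}{2(1+\rho\xi)}\,y\right].
\end{split}
\end{equation}
This function and its derivatives are bounded for $y\ge0$. Integration
over $y$ gives $\int_0^\infty w\psi\,\dd y/y=\Gamma(a)H$, where
\begin{equation}
 H(p,s)=\frac{(1-\rho^2)^a}{r}
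 \int_0^1\frac{\xi^{b-1}\,\dd\xi}{(1-\rho^2\xi)^a}
 =\sum_m\frac{\alpha_m}{p+q_m}.
 \label{H}
\end{equation}
Since $\mathcal H1=sy+p$, the function $u_*=(1-p\psi)/s$ solves
Eq.~\eqref{cont} for $\delta=0$. Integrating that equation and using
$\sum\alpha_mq_m=as$, we find
\begin{equation}
 \frac1{\Gamma(\gamma)}\int_0^\infty wu_*\,\dd y
 =\frac1s-\frac{p}{as^2}+\frac{p^2H}{as^2}=F(p,s).
 \label{FH}
\end{equation}

The decaying solution of $\mathcal Hg=0$ is
\begin{equation}
 g(y)=r^{a-1}\frac{\Gamma(b)}{\Gamma(a)}\,\ee^{-(r-1)y/2}\,U(b,a,ry),
\end{equation}
with $U$ the Tricomi function. By Kummer's connection
formula~\cite{dlmf}, $g$ is an entire function plus $y^{1-a}$ times an
entire function, $wg'\to-1$ at the origin, and $g(0)$ is as in
Eq.~\eqref{ug}. Green's identity then gives
$\int_0^\infty wg\,\dd y=u_*(0)$. For small $\eps$, Eq.~\eqref{cont} is
therefore solved by
\begin{equation}
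 u=u_*-\frac{p\,\delta\,u_*(0)}{1+p\,\delta\,g(0)}\,g,
\end{equation}
and $\int_0^\infty wu\,\dd y/\Gamma(\gamma)$ equals the two explicit terms
in Eq.~\eqref{main}.

\paragraph{Comparison.}
From the form of $u$, the function $\chi(y)-pu(0)y^{a-1}$ is bounded and
has bounded variation on $(0,\infty)$, uniformly in $\eps$. Its Riemann
sums are thus accurate to $O(\eps)$. For the singular part, the
Euler-Maclaurin formula gives
$\sum_{j=\nm}^{n-1}\eps y_j^{a-1}=y_n^a/a+\delta+O(\eps y_n^{a-1})$. The
boundary condition in Eq.~\eqref{cont} absorbs the constant $\delta$:
\begin{equation}
 \sum_{j=\nm}^{n-1}\eps\chi(y_j)=w_nu'(y_n)+O\big(\eps(1+y_n^{a-1})\big).
\end{equation}
Set $u_n=u(y_n)$. Because $u''=O(1+\eps^ay^{-1-a})$, the flux $J_n[u]$
equals $w_nu'(y_n)$ within the same error. Hence
\begin{equation}
 \Delta_n\equiv J_n[u]-\sum_{j=\nm}^{n-1}\eps\chi(y_j)
 =O\big(\eps(1+y_n^{a-1})\big),\qquad\Delta_{\nm}=0.
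\end{equation}
The sum $\sum_nv_n(J_{n+1}[u]-J_n[u])$ is symmetric in $u$ and $v$.
Together with Eq.~\eqref{disc}, this yields
\begin{equation}
\begin{split}
 \sum_n\eps w_n(v_n-u_n)&=\sum_nv_n(\Delta_{n+1}-\Delta_n)\\
 &=O(\eps)-\sum_{n>\nm}\Delta_n(v_n-v_{n-1}).
\end{split}
\end{equation}
The terms with $y_n\le1$ add up to $O(\eps)$ by Eq.~\eqref{lip}, since
$y^{a-1}$ is integrable at the origin. The others add up to $O(\eps)$
because $v$ is monotone and bounded. Finally,
$\sum\eps w_nu_n=\int_0^\infty wu\,\dd y+O(\eps)$ and
$\sum\eps w_n=\Gamma(\gamma)+O(\eps)$. This proves Eq.~\eqref{main}.

\subsection{Crossover in time}
As $\eps\to0$ we have $F_\eps\to F$ and $\Ex[1/(\eps N)]\to1/a$. The
second limit makes $\Phi_\eps$ uniformly Lipschitz in $\theta$ and
$A_\eps(\theta)$ tight. So $\Phi_\eps$ converges at every $\theta$ to a
limit $\Phi$, and $A_\eps(\theta)$ converges in law to a variable
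$A(\theta)$. Inverting $F$ with respect to $p$ gives
\begin{equation}
 \int_0^\infty\dd\theta\,\ee^{-s\theta}\,\Pb[A(\theta)\in\dd A]
 =\frac1{as^2}\sum_m\alpha_mq_m^2\,\ee^{-q_mA}\,\dd A .
 \label{lawA}
\end{equation}
Averaging the Gaussian of variance $2A$, we obtain the critical PDF of
the CM:
\begin{equation}
 \int_0^\infty\dd\theta\,\ee^{-s\theta}P(x,\theta)
 =\frac1{2as^2}\sum_{m\ge0}\alpha_m\,q_m^{3/2}\,\ee^{-\sqrt{q_m}\,|x|}.
 \label{pdf}
\end{equation}
Its only parameter is $\gamma$.

\paragraph{Inversion in time.}
For $p=k^2>0$ the characteristic function is
\begin{equation}
\begin{split}
 \Phi(p,\theta)={}&\mathbf 1_{p<a/2}\sum_{m\ge0}W_m\ee^{-E_m\theta}\\
 &+\frac{p^2}{4\pi\Gamma(\gamma)}\int_0^\infty\dd\sigma\,
 \frac{\sigma^a}{E^{2+a}}\,
 \Big|\Gamma\Big(\frac a2+\ii\eta\Big)\Big|^2\,\ee^{\eta\Omega-E\theta}.
\end{split}
\label{time}
\end{equation}
In the integral $E=(1+\sigma^2)/4$, $\eta=(a/2-p)/\sigma$ and
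$\Omega=\pi-4\arctan\sigma$. In the sum
\begin{equation}
 r_m=\frac{a-2p}{a+2m},\qquad E_m=\frac{1-r_m^2}4,\qquad
 W_m=\frac{p^2\,r_m\,\alpha_m|_{r=r_m}}{a(a+2m)E_m^2}.
 \label{levels}
\end{equation}

Indeed, by reversibility and the spectral theorem $\Phi_\eps$ is an
average of $\ee^{-E\theta}$ over a probability measure on $E\ge0$. The
same holds for $\Phi$, and its measure follows from $F$ by Stieltjes
inversion. Off the cut $s\le-1/4$ we have $|\rho|<1$, so $F$ is
meromorphic. It is regular at $s=0$, where $q_0=O(s)$ and
$\alpha_m=O(s^{2m})$. Its poles solve $p+q_m=0$, that is $r=r_m>0$, and
their residues are the $W_m$.

On the cut, at $s=-E+\ii0$, we have $r=\ii\sigma$, $b=a/2+\ii\eta$,
$-\rho^2=\ee^{\ii\Omega}$ and $1-\rho^2=(\sigma/E)\ee^{\ii\Omega/2}$.
Substituting $\xi\to1/\xi$ in the complex conjugate of Eq.~\eqref{H}
gives
\begin{equation}
\begin{split}
 -\mathrm{Im}\,H&=\frac{(\sigma/E)^a}{2\sigma}\,\ee^{\ii a\Omega/2}
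 \int_0^\infty\frac{\xi^{b-1}\,\dd\xi}{(1+\ee^{\ii\Omega}\xi)^a}\\
 &=\frac{(\sigma/E)^a}{2\sigma}\,
 \frac{|\Gamma(b)|^2}{\Gamma(a)}\,\ee^{\eta\Omega}.
\end{split}
\end{equation}
By Eq.~\eqref{FH}, the density $-\mathrm{Im}\,F/\pi$ produces the
integral in Eq.~\eqref{time}. There is no atom at $E=1/4$: as $r\to0$
with $\arg r=\pi/4$, the series~\eqref{H} gives $H=O(1/|r|)$, so that
$(s+1/4)F\to0$.

\paragraph{Tails.}
We first extend the limit to $p<0$. Let $\mathcal L$ be the generator of
the size in the time $\theta$. From
$\lambda(n)/\mu\ge\ee^{-\eps}[1+a/(2n)]$ we get, for fixed $\beta>0$ and
small $\eps$,
\begin{equation}
 \mathcal L\,\ee^{-\beta y_n}\le
 \left(C_\beta-\frac{a\beta}{4y_n}\right)\ee^{-\beta y_n}.
\end{equation}
Choose $\beta=4|p|/a$. This positive supersolution bounds the spectrum of
the self-adjoint operator $\mathcal L+|p|/y$ by $C_\beta$. Hence
$\Phi_\eps(p,\theta)\le\ee^{C_\beta\theta}$ uniformly in $\eps$. As $p$
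is arbitrary, all moments and exponential moments of $A_\eps$ converge,
and the spectral representation of $\Phi$ persists for $p<0$.

By Eq.~\eqref{lawA}, the Laplace transform of $\Phi$ is still $F$ whenever
$q_0>|p|$, that is, for $s>-E_0=|p|/a+p^2/a^2$. The spectral measure thus
has no mass below $E_0$. At $E_0$ it has the atom
$W_0=[4r_0/(1+r_0)^2]^\gamma$. It follows that
$W_0\ee^{-E_0\theta}\le\Phi\le\ee^{-E_0\theta}$. With $p=-k^2$ this reads
\begin{equation}
 \ln\Ex[\ee^{kx}]=\theta\left(\frac{k^2}a+\frac{k^4}{a^2}\right)
 +O\big(\ln(2+k^2)\big),
\end{equation}
uniformly in $\theta$. The G\"artner-Ellis theorem~\cite{dembo}, with $k$
of order $x_0^{1/3}$, gives for every $\theta>0$
\begin{equation}
 \ln\Pb[x>x_0]\sim-\frac34\left(\frac{a^2}{4\theta}\right)^{1/3}x_0^{4/3}
 \qquad(x_0\to\infty).
 \label{tail}
\end{equation}

\paragraph{Kurtosis.}
By Eq.~\eqref{lawA}, $\Ex[A]=\theta/a$ and $\Ex[A^2]$ has the Laplace
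transform $2H(0,s)/(as^2)$. Equation~\eqref{H} gives
$H(0,s)=(s^{-1}+1)/a+O(s)$ for $s\to0$, and
\begin{equation}
 H(0,s)\sim2^{a-1}\,\frac{\Gamma(a/2)\Gamma(1-a)}{\Gamma(1-a/2)}\,
 s^{-(a+1)/2}\qquad(s\to\infty).
\end{equation}
Both $\Ex[A^2]$ and the variance of $A$ increase with $\theta$, the
latter because a reversible process has nonnegative autocovariances.
Karamata's Tauberian theorem~\cite{feller} therefore applies, and
$\kappa=3\Ex[A^2]/\Ex[A]^2$ satisfies
\begin{equation}
\begin{aligned}
 \kappa&\sim\frac{3a\,2^a\,\Gamma(a/2)\,\Gamma(1-a)}
 {\Gamma(1-a/2)\,\Gamma((a+5)/2)}\;\theta^{-(2-\gamma)/2}
 &&(\theta\to0),\\
 \kappa-3&\sim6/\theta&&(\theta\to\infty).
\end{aligned}
\label{kurt}
\end{equation}

\subsection{Motion of the CM on the lattice}
We now drop the birth-death description and assume only Eq.~\eqref{hyp},
with $\gamma>1$ and $1/2<\nu<1$. Below, $c$ and $C$ are positive
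constants independent of $t$ and $\eps$. Our second result is that, for
small $\eps$, the lattice dynamics obeys
\begin{align}
 &c\,\eps^{1+\gamma-2\nu}\,t\le\Ex[X^2(t)]\le C\,\eps^{2-2\nu}\,t
 &&(t\ge1),\label{msd}\\
 &\kappa(t)\ge c\,\eps^{-(4-4\nu-\gamma)}\,t^{-(2+\gamma-4\nu)/2}
 &&(1\le t\le\eps^{-2}).\label{kurtlat}
\end{align}
The lower bounds rest on the fact that a walk can advance by its own
end-to-end vector, growing at one end and then shrinking at the other.

\paragraph{A path inequality.}
Call a real function of the walk \textit{additive} if
$f(\omega+\boldsymbol r)=f(\omega)+r_1$ for every lattice vector
$\boldsymbol r$. Put
$\mathcal G_f(\omega)=\sum_{\omega'}T(\omega,\omega')[f(\omega')-f(\omega)]^2$.
We claim that there is an $L_0$ such that every additive $f$ satisfies
\begin{equation}
 \Ex[\mathcal G_f\,\mathbf 1_{N\le L}]\ge c\,\eps^\gamma L^{2\nu-1}
 \qquad(L_0\le L\le1/\eps).
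 \label{path}
\end{equation}
The counting is related to the bound $\tau\lesssim\Ex[N]^{1+\gamma}$ of
Sokal and Thomas for the relaxation time of the one-ended
algorithm~\cite{sokalthomas}.

Call a \textit{bond} a pair $(\omega,\omega')$, up to translation, in
which $\omega'$ arises from $\omega$ by one deletion. Let $\mathcal D$ be
the sum of $z^{|\omega|}[f(\omega)-f(\omega')]^2$ over the bonds with
$|\omega|\le L$. The left side of Eq.~\eqref{path} is at least
$\mu\mathcal D/(2Z)$, and $Z\asymp\eps^{-\gamma}$. It suffices to show
that $\mathcal D\ge cL^{2\nu-1}$.

Let $o$ be the straight four-step walk from the origin along
$\boldsymbol e_1$. Any four-step walk $\omega$ blocks at most four of the
six half-lines leaving its last vertex. Pick a free one with direction
other than $-\boldsymbol e_1$. Add four steps along it and delete the
first four, then do the same along $\boldsymbol e_1$. This reaches a
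translate of $o$ in 16 moves through sizes at most 8. So, for $L\ge8$,
$f(\omega)-f(o)$ equals the first coordinate of any vertex of $\omega$ up
to $O(1+\sqrt{\mathcal D})$.

Now take $\omega$ of size $n\le L$. Start from its first four steps, grow
them to $\omega$, and shrink $\omega$ to its last four steps. This path
has fewer than $2L$ bonds. The Cauchy-Schwarz inequality gives
\begin{equation}
 (\omega_n-\omega_0)_1^2\le C(1+\mathcal D)
 +CL\sum_{\rm path}(\text{increment of }f)^2 .
\end{equation}
We multiply by $z^n$ and sum over $\omega$. A bond with longer walk
$\tilde\omega$ lies on the path only if $\tilde\omega$ is an initial or a
final portion of $\omega$. Such $\omega$ have total weight at most
$2z^{|\tilde\omega|}\sum_{m\le L}c_mz^m\le Cz^{|\tilde\omega|}L^\gamma$.
Since $\eps L\le1$, Eq.~\eqref{hyp} yields
$cL^{\gamma+2\nu}\le CL^\gamma+CL^{1+\gamma}\mathcal D$. For $L_0$ large
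enough this proves Eq.~\eqref{path}.

\paragraph{Lower bound on the second moment.}
Fix $t$, and take the conditional expectation of the final CM coordinate
given the history after each stage. This is a martingale, with total
increment $M=X(t)-\Ex[X(t)\,|\,\omega(0)]$. Just after the $j$th
$T$-stage it is a function $f_j$ of the current walk. By translation
invariance $f_j$ is additive.

If the walk before that stage is $\omega$, the conditional variance of
the martingale increment is
\begin{equation}
\begin{split}
 V_j&=\frac12\sum_{\omega',\omega''}T(\omega,\omega')T(\omega,\omega'')
 [f_j(\omega')-f_j(\omega'')]^2\\
 &\ge T(\omega,\omega)\,\mathcal G_{f_j}(\omega)
 \ge z\mu\,\mathcal G_{f_j}(\omega).
\end{split}
\end{equation}
Let $V=\sum_{j=1}^tV_j\mathbf 1_{N(j-1)\le L}$. Stationarity and
Eq.~\eqref{path} give
\begin{equation}
 \Ex[X^2(t)]\ge\Ex[M^2]\ge\Ex[V]\ge c\,t\,\eps^\gamma L^{2\nu-1}.
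 \label{EV}
\end{equation}
The choice $L=\lfloor1/\eps\rfloor$ is the lower bound in
Eq.~\eqref{msd}.

\paragraph{Upper bound on the second moment.}
The product $TK$ need not be reversible, so we use an operator
inequality. Let $Q_1,\dots,Q_J$ be self-adjoint, with $h-1\le Q_i\le1$
and $h>0$. Then, for any vector $\varphi$,
\begin{equation}
 I\equiv\|\varphi\|^2-\mathrm{Re}\,(\varphi,Q_J\cdots Q_1\varphi)
 \le\frac2h\sum_i(\varphi,(1-Q_i)\varphi).
 \label{op}
\end{equation}
To see this, set $\varphi_0=\varphi$ and $\varphi_i=Q_i\varphi_{i-1}$, so
that $I=\sum_i\mathrm{Re}\,(\varphi,(1-Q_i)\varphi_{i-1})$. By
Cauchy-Schwarz,
\begin{equation}
 I^2\le\sum_i(\varphi,(1-Q_i)\varphi)\,
 \sum_i(\varphi_{i-1},(1-Q_i)\varphi_{i-1}).
\end{equation}
Since $h(1-Q_i)\le1-Q_i^2$, the last sum is at most
$(\|\varphi\|^2-\|\varphi_J\|^2)/h\le2I/h$, and Eq.~\eqref{op} follows.

Consider the functions with
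$\varphi(\omega+\boldsymbol r)=\ee^{\ii kr_1}\varphi(\omega)$, with the
equilibrium scalar product. On this space $T$ and $K$ are self-adjoint
contractions, and their holding probabilities keep the spectra away from
$-1$. Take $\varphi=\exp(\ii kR_{{\rm CM},1})$ and the product $(TK)^t$,
for which $I=\Ex[1-\cos kX(t)]$.

The inequality $1-\xi^n\le n(1-\xi)$ on $[-1,1]$ reduces $K$ to single
attempts and gives $(\varphi,(1-K)\varphi)\le Ck^2\Ex[N^{-1}]$. Deleting
the vertex $\omega_n$ shifts the CM by
$(\boldsymbol R_{\rm CM}-\omega_n)/n$, and additions are reversed
deletions. Thus $(\varphi,(1-T)\varphi)\le Ck^2\Ex[N^{2\nu-2}]$. Dividing
Eq.~\eqref{op} by $k^2$ and letting $k\to0$, we get
\begin{equation}
 \Ex[X^2(t)]\le Ct\,\Ex[N^{2\nu-2}+N^{-1}].
 \label{upper}
\end{equation}
The average is of order $\eps^{2-2\nu}$, which completes
Eq.~\eqref{msd}.

\paragraph{Fourth moment.}
Take $L=\max(L_0,\lfloor\sqrt t\rfloor)$, and let $\mathcal E$ be the
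event that $N(j)\le L$ for some $0\le j<t$. We apply Eq.~\eqref{op} at
$k=0$ to $(\Pi TK)^t$, where $\Pi$ is multiplication by
$\mathbf 1_{N>L}$. Let $\varphi$ be the function of $N$ that is $0$ up to
$L$, is $1$ beyond $2L$, and is linear in between.

Then $\Pi\varphi=K\varphi=\varphi$ and
$(\varphi,(1-T)\varphi)\le L^{-2}\,\Pb[N\le2L]$. Moreover
$(\varphi,(\Pi TK)^t\varphi)\le1-\Pb[\mathcal E]$ and
$\|\varphi\|^2\ge1-\Pb[N\le2L]$. Therefore
\begin{equation}
 \Pb[\mathcal E]\le(1+Ct/L^2)\,\Pb[N\le2L]\le C(\eps L)^\gamma .
\end{equation}

Burkholder's inequality~\cite{burkholder} bounds the mean square of the
summed conditional variances of a martingale by $C\Ex[M^4]$. Also
$\Ex[M^4]\le16\,\Ex[X^4]$, and $V$ vanishes outside $\mathcal E$. With
Eq.~\eqref{EV} we obtain
\begin{equation}
 \Ex[X^4(t)]\ge c\,\Ex[V^2]\ge c\,\frac{\Ex[V]^2}{\Pb[\mathcal E]}
 \ge c\,t^2\eps^\gamma L^{4\nu-2-\gamma}.
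\end{equation}
Dividing by the square of the upper bound in Eq.~\eqref{msd} proves
Eq.~\eqref{kurtlat}.

\section{Discussion}
Equations~\eqref{pdf} and \eqref{time} supply the PDF between the two
limits tested in Ref.~\cite{marcone}, without any fitting parameter. The
first excited rate at $p\to0$ is $E_1=\gamma/(\gamma+1)^2$, which
identifies the relaxation time $\tau=(\gamma+1)^2/(\gamma\mu\eps^2)$. For
$z/z_{\rm c}=0.997677$ and $\mu=1/(1+6z)$ this is about $1.7\times10^6$
steps, the order of magnitude reported there.

The correction in Eq.~\eqref{main} matters in practice, because
$\delta\propto\eps^{0.157}$ in $d=3$. At the same fugacity
$\delta/\Gamma(a)\simeq-0.5$, so that
$\Ex[1/(\eps N)]\simeq[1+\delta/\Gamma(a)]/a$ is only half its limiting
value. Equation~\eqref{main} sums all powers of $\delta$ and leaves an
error $O(\eps)$ at fixed $p$ and $s$.

The solution also qualifies the view that the initial statistics survives
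for all $t\ll\tau$. The initial kurtosis diverges as $\eps^{\gamma-2}$,
whereas at any fixed $t/\tau>0$ the kurtosis has a finite critical limit.
In $d=3$ Eq.~\eqref{kurt} gives $\kappa\simeq4.9\,\theta^{-0.42}$ for
small $\theta$. This matches the initial value only at the microscopic
time $t\sim1/\mu$. The critical tail~\eqref{tail} also differs from the
exponential tails of other models~\cite{chechkin,barkai}.

On the lattice, Eq.~\eqref{msd} bounds the mean square displacement
between two linear functions at all times. In $d=3$, Eq.~\eqref{kurtlat}
reads $\kappa\ge c\,\eps^{-0.49}t^{-0.40}$, so the kurtosis diverges
throughout $t\ll\eps^{-1.22}$. At fixed $z$ Gaussianity is eventually
restored. Indeed, consecutive pairs of conformations form an ergodic
countable Markov chain up to translation, and an additive functional of
such a chain that is $O(\sqrt t)$ in probability obeys the central limit
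theorem~\cite{chen}. The three qualitative features seen in
Ref.~\cite{marcone} thus follow from equilibrium scaling alone.

For $d\ge5$ no assumption is needed. Hara and Slade~\cite{hara} proved
$c_n\asymp z_{\rm c}^{-n}$ and
$\langle|\omega_n-\omega_0|^2\rangle_n\asymp n$, and the rest of
Eq.~\eqref{hyp} follows by splitting a walk at an intermediate vertex.
The proofs carry over with $6$ replaced by $2d$, except that
Eq.~\eqref{upper} becomes $Ct\eps\ln(1/\eps)$. Then
$\kappa\ge c/(\eps\sqrt t\,\ln^2\eps)$, which diverges for all
$t\ll\eps^{-2}/\ln^4\eps$.

The quantitative agreement between the two dynamics, on the other hand,
must fail at criticality in $d=3$. By Eqs.~\eqref{rouse} and \eqref{msd},
the lattice mean square displacement exceeds the Rouse prediction, at
every time, by a factor of at least $c\,\eps^{-(2\nu-\gamma)}$, with
$2\nu-\gamma\simeq0.018$. The excess is produced by growth and shrinkage
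at opposite ends. It is the counterpart of the heuristic estimate
$D\sim n^{2\nu-2}$ for a slithering chain, which is renewed in about
$n^2$ moves~\cite{sokal}. Since the exponent is small and the constant is
undetermined, this does not contradict simulations at finite fugacity,
especially those rescaled to unit variance.

Our lattice results are bounds, and they do not determine the lattice
PDF. They place the exponent of the diffusion constant between $0.825$
and $0.982$, and in $d=3$ they do not show a divergent kurtosis beyond
$t\sim\eps^{-1.22}$. Closing these gaps is a natural next step. It would
also be useful to extend the exact solution to $\gamma\le1$, which
includes the three-dimensional Theta point, and to Zimm mobility, for
which the Coulomb structure is lost.

\end{document}
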